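\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}
\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mlemma}[theorem]{Main Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\proof}{\emph{Proof.~}}
\def\qed{{\hfill\hphantom{.}\nobreak\hfill$\Box$}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\arsinh}{arsinh}
\renewcommand{\d}{\mathrm{d}}

\begin{document}

\title{\bf Boundaries of Hyperbolic Buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the boundary of every thick, locally finite hyperbolic building of dimension $n+1$ is homeomorphic to
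the $n$-dimensional universal Menger compactum. This was known for $n=1$ and for right-angled buildings. If all
panels are countably infinite instead of finite, then the boundary is the $n$-dimensional N\"obeling space. Both
results rest on the fact that a map of an $n$-dimensional polyhedron into the boundary can be approximated by maps
into finite unions of boundaries of apartments. It follows that a uniform lattice of a thick, locally finite
hyperbolic building of dimension $n+1$ cannot act properly on a contractible manifold of dimension less than $2n+2$.
\end{abstract}

\section{Introduction}

The boundary at infinity is one of the main tools in the study of non-spherical buildings. The boundary of an
affine building is a spherical building, and Tits based his classification of affine buildings on this fact.
A \emph{hyperbolic building} has as its apartments real hyperbolic spaces, tessellated by copies of a compact Coxeter
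polytope. Its boundary is again a union of spheres, one for each apartment, but it carries no simplicial structure.
So the first thing to ask is which topological space it is.

For two-dimensional thick, locally finite hyperbolic buildings the answer goes back to Benakli \cite{Ben:92}: the
boundary is the Menger curve. In 2007, Dymara and Osajda \cite{Dym-Osa:07} proved that the boundary of a thick,
locally finite, \emph{right-angled} hyperbolic building of dimension $n+1$ is the universal Menger compactum
$\mu^n$. In an appendix they showed that, without the assumption on the angles, the building is still
$(n-1)$-connected at infinity. The question whether their theorem holds for all hyperbolic buildings appears in
Kapovich's list of problems \cite{Kap:07}. Schreve (\cite{Sch:18}, Section~5.1) noted that the two known cases give a
lower bound for the action dimension of uniform lattices, and suspected that this bound holds for all hyperbolic
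buildings. We answer both questions in the affirmative. We also identify the boundary when the panels are
countably infinite.

By a theorem of Bestvina \cite{Bes:88}, the point is to show that two $n$-discs in the boundary can be made
disjoint by small perturbations. Two apartments are easily separated, by letting them branch apart along suitable
walls. A general disc, however, wanders through uncountably many apartments, and branchings along two walls that
meet at an angle other than $\pi/2$ cannot be chosen independently. Our proof therefore replaces the disc by one
that lies in the boundaries of \emph{finitely many} apartments. We first subdivide the disc and assign apartments
to the pieces in such a way that the apartments around a stratum of codimension $j$ differ, within a large ball,
only beyond $j$ walls. A stratum of codimension $j$ has just enough room to stay away from $j$ walls. Once it does,
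the pieces can be extended to infinity by a local rule, and they still fit together. Three chambers per panel
suffice, and no group is assumed to act on the building.

Section~\ref{MR} contains the definitions and the statements. In Section~\ref{constructions} we construct single
apartments with prescribed properties, and in Section~\ref{families} we construct families of apartments
parametrized by cell complexes. These are combined in Section~\ref{approximation} to give the approximation theorem.
Section~\ref{boundary} derives the two main results and the application to lattices.

\section{Preliminaries and Main Results}\label{MR}

For buildings we refer to \cite{Abr-Bro:08}, and for spaces of negative curvature to \cite{Bri-Hae:99}. Throughout,
$n\geq 1$, $\HH$ is the real hyperbolic space of dimension $n+1$, and $K\subseteq\HH$ is a compact convex polytope
whose dihedral angles are integral submultiples of $\pi$. The set $S$ of reflections in the facets of $K$
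generates a Coxeter group $W$, and we identify $w\in W$ with the chamber $wK$. A \emph{wall} is the fixed
hyperplane of a reflection in $W$. For a wall $M$, we denote by $\alpha_M$ the set of all $w\in W$ lying on the same
side of $M$ as $1$. A subset of $W$ is \emph{convex} if it contains all minimal galleries between its elements. The
convex sets containing $1$ are precisely the intersections of sets $\alpha_M$. If a convex set contains a chamber
$u$ but not the adjacent chamber $us$, then it lies on one side of the wall between $u$ and $us$.

Let $\Delta$ be a building of type $(W,S)$, viewed as a set of chambers with a Weyl distance
$\delta:\Delta\times\Delta\rightarrow W$. Panels are viewed as sets of chambers. We always assume that $\Delta$ is
\emph{thick}, i.e., that every panel has at least three elements, and we use the complete system of apartments. We
call $\Delta$ \emph{locally finite} if all panels are finite. Taking a copy of $K$ for each chamber, and gluing
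$s$-adjacent chambers along the facet of type $s$, we obtain the \emph{hyperbolic building} $X$. It is a complete
CAT$(-1)$ space, and its apartments are convex subspaces isometric to $\HH$, see \cite{Gab-Pau:01}. We denote by
$\partial X$ its boundary at infinity, with the cone topology.

Our results are based on the following approximation property.

\begin{prop}\label{approx}
Let $P$ be a compact polyhedron of dimension at most $n$, and let $\Sigma$ be an apartment of $X$. Then every
continuous map $P\rightarrow\partial X$ is a limit, in the compact-open topology, of maps whose image lies in the
union of the boundaries of finitely many apartments, each of these boundaries being disjoint from $\partial\Sigma$.
\end{prop}

\begin{theorem}[First Main Result]\label{mr1}
If $X$ is a thick, locally finite hyperbolic building of dimension $n+1$, then $\partial X$ is homeomorphic to the
universal Menger compactum $\mu^n$.
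\end{theorem}

If the panels are infinite, then $\partial X$ is not compact. Recall that the \emph{N\"obeling space} $\nu^n$
consists of the points of $\RR^{2n+1}$ with at most $n$ rational coordinates.

\begin{theorem}[Second Main Result]\label{mr2}
If $X$ is a hyperbolic building of dimension $n+1$ all of whose panels are countably infinite, then $\partial X$ is
homeomorphic to $\nu^n$.
\end{theorem}

\begin{remark}\rm
The circuit diagrams with labels $(3,3,3,4)$ and $(3,4,3,4)$ belong to compact hyperbolic simplices of dimension
$3$, and the circuit $(3,3,3,3,4)$ belongs to one of dimension $4$. These are types of Kac-Moody buildings which
are not right-angled. Over a finite field their boundaries are thus $\mu^2$ and $\mu^3$, respectively, and over
$\mathbb{Q}$ they are $\nu^2$ and $\nu^3$. We make no claim about buildings modelled on non-compact polytopes.
\end{remark}

At the end of Section~\ref{boundary} we deduce the following application.

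\begin{cor}\label{actdim}
A group acting properly discontinuously and cocompactly by isometries on a thick, locally finite hyperbolic
building of dimension $n+1$ has no properly discontinuous action on a contractible manifold of dimension less
than $2n+2$.
\end{cor}

We now fix some notation. Choose a chamber $c\in\Delta$, identify it with $K$, and choose an interior point $o$ of
$K$. Let $D$ be the diameter of $K$, and let $r_0>0$ be the distance from $o$ to the boundary of $K$. So every point
of $Wo$ has distance at least $r_0$ from every wall. A \emph{constant} is a number depending only on $K$ and $o$. For
$x$ in $\HH$ or in $X$ we write $|x|=\d(o,x)$, and we put $|x|=\infty$ for boundary points. For $w\in W$ we write
$|w|=|wo|$. For $t\geq 0$, we denote by $x(t)$ the point of the geodesic from $o$ to $x$ at distance $\min(t,|x|)$
from $o$.

The cone topology on $\overline X=X\cup\partial X$ is the topology of pointwise convergence of the paths
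$t\mapsto x(t)$. It is induced by the complete metric
$$\varrho(x,y)=\int_0^\infty \d(x(t),y(t))\,e^{-2t}\,dt,$$
and $\partial X$ is closed in $\overline X$. For every $C\geq0$ there is a $C'\geq1$ with the following property.
\begin{itemize}
\item[$(\star)$] If the geodesics from $o$ to $x$ and to $y$ both pass within distance $C$ of a point $z\in X$, then
$\varrho(x,y)\leq C'e^{-|z|}$.
\end{itemize}
Indeed, since $\varrho$ is bounded, we may assume that $t_0=|z|-C$ is positive. Then $\d(x(t_0),y(t_0))\leq 6C$. The
CAT$(-1)$ inequality gives $\d(x(t),y(t))\leq2\sinh(3C)\,e^{t-t_0}$ for $t\leq t_0$, and we have
$\d(x(t),y(t))\leq6C+2(t-t_0)$ for $t\geq t_0$. Integration yields $(\star)$.

\section{Constructing apartments}\label{constructions}

A \emph{partial chart} is a map $\varphi:Z\rightarrow\Delta$, where $1\in Z\subseteq W$, such that $\varphi(1)=c$ and
$\delta(\varphi(v),\varphi(w))=v^{-1}w$ for all $v,w\in Z$. It is a \emph{chart} if $Z=W$. A chart $a$ induces an isometry
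of $\HH$ onto an apartment containing $c$, and an embedding $\partial\HH\rightarrow\partial X$. We denote these maps by
$a$ as well. For two charts $a,b$ we put
$$E(a,b)=\{w\in W\mid a(w)=b(w)\}.$$

The chambers containing a given point $z\in X$ form a residue. Let $g(z)$ be the projection of $c$ onto this
residue, and put $w(z)=\delta(c,g(z))$. Then $|w(z)|\geq|z|-D$. We denote by $U_z$ the open star of $z$. It is a
neighbourhood of $z$, and every chamber meeting $U_z$ contains $z$.

\begin{prop}\label{facts}
\begin{itemize}
\item[$(1)$] Every partial chart extends to a chart.
\item[$(2)$] The sets $E(a,b)$ are convex. Hence a partial chart extends uniquely to a partial chart on the convex
hull of its domain.
\item[$(3)$] The chamber $g(z)$ lies on a minimal gallery from $c$ to any chamber containing $z$. If $a$ is a chart
with $z\in a(\HH)$, then $a(w(z))=g(z)$.
\end{itemize}
\end{prop}

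\proof Assertion (1) is Theorem 5.73 of \cite{Abr-Bro:08}. Assertion (2) holds because a gallery of reduced type is
determined by its type and its extremities. Assertion (3) follows from the gate property of residues and the
convexity of apartments. \qed

The next lemma is the only place where thickness is needed for Theorem~\ref{mr1}. When $\varphi$ is a restriction
of $b$, it is Proposition 4.1 of Abramenko and Van Maldeghem \cite{Abr-Mal:10}, and we use their argument.

\begin{lemma}\label{branch}
Let $\varphi$ be a partial chart with convex domain $Z$, let $b$ be a chart, and put
$E=\{w\in Z\mid\varphi(w)=b(w)\}$. Then $\varphi$ extends to a chart $a$ with $E(a,b)=E$.
\end{lemma}

\proof Let $\cM$ be the set of walls which separate an element of $E$ from an adjacent element of $W\setminus Z$. For
each $M\in\cM$, choose such a pair $u_M\in E$ and $w_M=u_Ms_M\notin Z$. Choose also a chamber $e_M$ in the
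$s_M$-panel of $\varphi(u_M)$, different from $\varphi(u_M)$ and from $b(w_M)$.

We have $Z\subseteq\alpha_M$ for all $M\in\cM$. So, for $M\neq M'$, a minimal gallery from $u_M$ to $u_{M'}$ can be
prolonged to a gallery $(w_M,u_M,\ldots,u_{M'},w_{M'})$ which crosses no wall twice, and hence has reduced type. The
gallery $(e_M,\varphi(u_M),\ldots,\varphi(u_{M'}),e_{M'})$ has the same type. Thus $w_M\neq w_{M'}$ and
$\delta(e_M,e_{M'})=w_M^{-1}w_{M'}$. In the same way $\delta(e_M,\varphi(v))=w_M^{-1}v$ for $v\in Z$. By
Proposition~\ref{facts}(1), $\varphi$ extends to a chart $a$ with $a(w_M)=e_M$ for all $M\in\cM$.

The set $E(a,b)$ is convex and meets $Z$ in $E$. If it were larger than $E$, it would contain elements on both sides
of some $M\in\cM$. This is impossible, since it contains $u_M$ but not $w_M$. \qed

For $Z\subseteq W$, let $\Lambda(Z)$ be the set of accumulation points of $Zo$ in $\partial\HH$. It is empty if and only
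if $Z$ is finite.

\begin{lemma}\label{hull}
If $Z'$ is the convex hull of $Z\subseteq W$, then $\Lambda(Z')=\Lambda(Z)$.
\end{lemma}

\proof Let $\xi\in\partial\HH\setminus\Lambda(Z)$. The ray from $o$ to $\xi$ lies in no wall and meets infinitely many
chambers, so it crosses infinitely many walls transversally. As the family of walls is locally finite, their
distances from $o$ tend to infinity. Hence the half-spaces beyond these walls form a neighbourhood basis of $\xi$
in $\HH\cup\partial\HH$. For one of these walls $M$ we therefore have $Z\subseteq\alpha_M$. Then $Z'\subseteq\alpha_M$, and so
$\xi\notin\Lambda(Z')$. \qed

Let $\varphi$ be a partial chart with domain $Z$. By continuity, all charts extending $\varphi$ take the same value at a
point $\xi\in\Lambda(Z)$, and we call this value $\varphi(\xi)$. We say that $\varphi$ \emph{avoids} the chart $b$ if
$\varphi(\xi)\neq b(\xi)$ for all $\xi\in\Lambda(Z)$. If a chart $a$ avoids $b$, then $a(\partial\HH)$ and $b(\partial\HH)$ are
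disjoint. Indeed, $a(\xi)=b(\eta)$ implies $\xi=\eta$, as one sees by applying the retraction centred at $c$.

\begin{cor}\label{avoid}
A partial chart avoiding $b$ extends to a chart avoiding $b$.
\end{cor}

\proof By Lemma~\ref{hull} we may assume that the domain is convex. The set $E$ of Lemma~\ref{branch} satisfies
$\Lambda(E)=\emptyset$, so we obtain an extension $a$ for which $E(a,b)$ is finite. If $a(\xi)=b(\xi)$, then the two
apartments share a ray, and $E(a,b)$ is infinite by Proposition~\ref{facts}(3). Hence $a$ avoids $b$. \qed

We now show that charts can be continued beyond a given radius by a local rule. It is essential that the constant
$\kappa$ below does not depend on the radius.

\begin{prop}\label{local}
There is a constant $\kappa>0$ such that, for every $R\geq D+1$ and every chart $b$, one can assign to each chart $a$
a chart $\widehat a$ with the following properties.
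\begin{itemize}
\item[$(1)$] $\widehat a(w)=a(w)$ whenever $|w|\leq R$;
\item[$(2)$] $\widehat a$ avoids $b$;
\item[$(3)$] if $\xi\in\partial\HH$, and if two charts $a_1,a_2$ agree at all $w$ with $\d(wo,\xi(R))\leq\kappa$, then
$\widehat a_1(\xi)=\widehat a_2(\xi)$.
\end{itemize}
\end{prop}

\proof Put $Z_0=\{w\in W\mid |w|\leq R\}$, $p(w)=(wo)(R)$ and $L=2D+4$.

STEP I. We claim that, if $w\notin Z_0$ and $\d(p(v),p(w))>L$, then some $u\in Z_0$ with $\d(uo,p(w))\leq L$ lies on a
minimal gallery from $v$ to $w$.

Triangles in $\HH$ are $1$-slim. So the point $(wo)(R-D-1)$ is within distance $1$ of a point $z$ on $[o,vo]$ or on
$[vo,wo]$. We have $R-D-2\leq|z|\leq R-D$ and $\d(z,p(w))\leq D+2$. If $z\in[o,vo]$, then also $\d(z,p(v))\leq D+2$,
contrary to our assumption. Hence $z\in[vo,wo]$. Choose $u$ with $z\in uK$. Then $|u|\leq R$ and
$\d(uo,p(w))\leq L$. If $vo$ and $wo$ lie in an open half-space bounded by a wall, then so does $z$. So no wall
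separates $u$ from both $v$ and $w$, and the claim follows.

STEP II. We define $\widehat a$. Let $\{y_1,\ldots,y_N\}$ be a maximal subset of the sphere of radius $R$ about $o$ with
mutual distances at least $1$. Colour these points with colours $1,\ldots,m$ so that distinct points at distance at
most $L+2$ get different colours. By a volume comparison in $\HH$, we can take $m$ to be a constant. We number the
points so that their colours are non-decreasing. Partition $W\setminus Z_0$ into sets $Y_1,\ldots,Y_N$ such that
$\d(p(w),y_i)\leq1$ for $w\in Y_i$, and put
$$Z_i=Z_{i-1}\cup Y_i,\qquad V_i=\{1\}\cup\{v\in Z_{i-1}\mid\d(p(v),y_i)\leq L+1\}.$$
For every $i$, and for every partial chart on $V_i$ avoiding $b$, we fix once and for all an extension to a partial
chart on $V_i\cup Y_i$ avoiding $b$. This is possible by Corollary~\ref{avoid}.

Given $a$, let $\varphi_0$ be its restriction to the finite set $Z_0$. Suppose that $\varphi_{i-1}$ is a partial chart on
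$Z_{i-1}$ avoiding $b$. We extend it to a map $\varphi_i$ on $Z_i$ by using, on $Y_i$, the fixed extension of
$\varphi_{i-1}|_{V_i}$. To see that $\varphi_i$ is a partial chart, we only have to consider $v\in Z_{i-1}\setminus V_i$ and
$w\in Y_i$. Step I applies to this pair, and the resulting $u$ lies in $V_i$. Hence
$\delta(\varphi_i(v),\varphi_i(u))=v^{-1}u$ and $\delta(\varphi_i(u),\varphi_i(w))=u^{-1}w$. The lengths of these two elements add
up to that of $v^{-1}w$, and so $\delta(\varphi_i(v),\varphi_i(w))=v^{-1}w$. Moreover $\varphi_i$ avoids $b$, because
$\Lambda(Z_i)=\Lambda(Z_{i-1})\cup\Lambda(Y_i)$. The chart $\widehat a=\varphi_N$ satisfies (1) and (2).

STEP III. We prove (3). If $Y_k$ meets $V_i$, then $k<i$ and $\d(y_k,y_i)\leq L+2$, so the colour of $y_k$ is smaller
than that of $y_i$. By induction on the colour $j$ of $y_i$, the restriction of $\widehat a$ to $Y_i$ depends only on the
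values $a(v)$ with $\d(vo,y_i)\leq j(L+2)$. Now let $w_ko\rightarrow\xi$. Then $p(w_k)\rightarrow\xi(R)$, so almost all $w_k$
lie in sets $Y_i$ with $\d(y_i,\xi(R))\leq2$. Thus (3) holds with $\kappa=m(L+2)+2$. \qed

\section{Families of apartments}\label{families}

In this section we fix a finite convex set $B\subseteq W$ containing $1$. A \emph{label} is a partial chart $\varphi$ whose
domain is a convex subset of $B$. Its \emph{index} $\ind\varphi$ is the least $j\geq0$ for which there are walls
$M_1,\ldots,M_j$ with
$$\dom\varphi=B\cap\alpha_{M_1}\cap\cdots\cap\alpha_{M_j}.$$
By a \emph{cell complex} we mean a finite regular CW complex, and cells are closed. A cell complex is
\emph{labelled} if every cell $\sigma$ is given a label $\varphi_\sigma$ such that
\begin{itemize}
\item[(L1)] $\ind\varphi_\sigma\leq\dim\sigma$;
\item[(L2)] if $\sigma'$ is a face of $\sigma$, then $\varphi_{\sigma'}$ extends $\varphi_\sigma$.
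\end{itemize}
So the label of a vertex is defined on all of $B$, and the labels of the vertices of a $j$-dimensional cell differ
only beyond $j$ walls.

\begin{mlemma}\label{main}
Let $Q$ be a closed ball of dimension $k\geq0$ whose boundary is a labelled cell complex, and let $\psi$ be a label
which is extended by all labels on $\partial Q$. Then the cell structure and the labelling can be extended to $Q$ so
that all labels extend $\psi$.

If all panels are infinite and $O$ is a finite set of chambers, we can arrange in addition that every element of
$O$ which is a value of a label on $Q$ is already a value of $\psi$ or of a label on $\partial Q$.
\end{mlemma}

\proof We use induction on $k$ and, for fixed $k$, on the cardinality of $B\setminus\dom\psi$. If $\dom\psi=B$, we make $Q$
a single cell with label $\psi$.

Otherwise, choose $u\in\dom\psi$ and $s\in S$ with $us\in B\setminus\dom\psi$. Let $M$ be the wall between $u$ and $us$, so
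that $\dom\psi\subseteq\alpha_M$. Choose a chamber $e\neq\psi(u)$ in the $s$-panel of $\psi(u)$. For any label $\varphi$
extending $\psi$, let $\varphi^-$ be the restriction of $\varphi$ to $\dom\varphi\cap\alpha_M$. For $v\in\dom\varphi^-$, the element
$v^{-1}us$ is longer than $v^{-1}u$, and hence $\delta(\varphi(v),e)=v^{-1}us$. So $\varphi^-$ and $us\mapsto e$ together form a
partial chart. Let $\varphi^+$ be its extension to the convex hull of its domain.

Then $\varphi^-$ and $\varphi^+$ are labels, $\varphi^-$ extends $\psi$, and $\ind\varphi^-\leq\ind\varphi+1$. If $\varphi_1$ extends
$\varphi_2$, then $\varphi_1^-$ extends $\varphi_2^-$, and $\varphi_1^+$ extends $\varphi_2^+$ by Proposition~\ref{facts}(2). In
particular, every $\varphi^+$ extends $\psi^+$, whose domain is strictly larger than that of $\psi$. If $k=0$, we just
replace $\psi$ by $\psi^+$.

Let $k\geq1$, and choose a collar $\partial Q\times[0,1]$ in $Q$, with $\partial Q=\partial Q\times\{0\}$. We run through the
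cells $\sigma$ of $\partial Q$ in order of increasing dimension, and we subdivide and label $\sigma\times\{1\}$ so that all
its labels extend $\varphi_\sigma^+$. This can be done by the lemma in dimension $\dim\sigma<k$. Indeed, every label
already constructed on $\partial\sigma\times\{1\}$ extends $\varphi_{\sigma'}^+$ for some face $\sigma'$ of $\sigma$, and hence
extends $\varphi_\sigma^+$.

Next we make each $\sigma\times[0,1]$ a cell and give it the label $\varphi_\sigma^-$. Condition (L1) holds, since the
dimension has gone up by one and the index by at most one. The faces of this cell are the cells $\sigma'\times\{0\}$
and $\sigma'\times[0,1]$ with $\sigma'\subseteq\sigma$, and the cells in $\sigma\times\{1\}$. All their labels extend
$\varphi_\sigma^-$, so (L2) holds as well. What remains of $Q$ is a ball with boundary $\partial Q\times\{1\}$, on which all
labels extend $\psi^+$. We fill it by the second induction hypothesis.

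For the last assertion, we choose $e$ different from the projections of all elements of $O$ onto the $s$-panel of
$\psi(u)$. By induction, it suffices to show that every value of $\varphi^+$ in $O$ is a value of $\varphi^-$. If $M'\neq M$
and $\alpha_{M'}$ contains $\dom\varphi^-$, then it contains $us$, and hence $\dom\varphi^+$. This shows that
$\dom\varphi^+\cap\alpha_M=\dom\varphi^-$. And if $w\in\dom\varphi^+\setminus\alpha_M$, then the projection of $\varphi^+(w)$ onto our
panel is $e$, so $\varphi^+(w)\notin O$. \qed

Condition (L1) will be used through the following elementary lemma. We denote the Euclidean norm by $\|\cdot\|$.

\begin{lemma}\label{sphere}
Let $\Omega\subseteq\RR^{n+1}$ be a sphere centred at $0$, and let $\Pi$ be an intersection of $j$ closed affine
half-spaces. Let $Q$ be a closed ball of dimension $i\geq1$, where $i+j\leq n$. If a continuous map
$h:\partial Q\rightarrow\Omega\cap\Pi$ has its image within distance $\varepsilon>0$ of a point $y\in\RR^{n+1}$, then it extends
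to a continuous map $Q\rightarrow\Omega\cap\Pi$ with image within distance $7\varepsilon$ of $y$.
\end{lemma}

\proof Let $r$ be the radius of $\Omega$. There is a linear subspace $V$ with $\Pi+V=\Pi$ and $\dim V\geq n+1-j>i$.
Extend $h$ by coning to a map $p$ of $Q$ into the convex hull of $h(\partial Q)$. For a convex combination
$x=\sum\lambda_kx_k$ of points of $\Omega$, we have $r^2-\|x\|^2=\frac12\sum\lambda_k\lambda_l\|x_k-x_l\|^2$. Hence $p$ takes
its values in $\Pi$, and
$$\|p-y\|\leq\varepsilon,\qquad 0\leq r^2-\|p\|^2\leq4\varepsilon^2.$$
Write $p=p'+p''$ with $p'\in V^\perp$ and $p''\in V$, and put $\theta=(r^2-\|p'\|^2)^{1/2}$. Then
$0\leq\theta-\|p''\|\leq2\varepsilon$ on $Q$, and $\theta=\|p''\|$ on $\partial Q$. Since $i<\dim V$, general position provides a
continuous map $q:Q\rightarrow V$ which equals $p''$ on $\partial Q$, has no zero in the interior of $Q$, and satisfies
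$\|q-p''\|\leq\varepsilon$. In the interior we define
$$h=p'+\theta\,q/\|q\|.$$
This point lies on $\Omega$, and it lies in $\Pi$ because $h-p\in V$. Its distance from $p'+q$ is
$\bigl|\theta-\|q\|\bigr|$, which tends to $0$ at $\partial Q$. So $h$ is continuous on $Q$. The same distance is at most
$3\varepsilon$ everywhere, whence $\|h-y\|\leq3\varepsilon+\|q-p''\|+\|p-y\|\leq7\varepsilon$. \qed

\section{Approximation by finitely many apartments}\label{approximation}

We now prove a quantitative version of Proposition~\ref{approx}.

\begin{theorem}\label{theo}
There is a constant $A$ with the following property. Let $P$ be a compact polyhedron of dimension at most $n$, let
$F:P\rightarrow X$ be continuous, and let $b$ be a chart. Then there are a continuous map $f:P\rightarrow\partial X$ and a
finite set $\cA$ of charts avoiding $b$ such that, for every $x\in P$,
\begin{itemize}
\item[$(1)$] the ray from $o$ to $f(x)$ passes within distance $A$ of $F(x)$;
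\item[$(2)$] $f(x)\in a(\partial\HH)$ for some $a\in\cA$.
\end{itemize}
If all panels are infinite and $\cA'$ is a given finite set of charts, we can arrange that the chart $a$ in $(2)$
also satisfies
\begin{itemize}
\item[$(3)$] $|w|\leq|F(x)|+A$ for all $a'\in\cA'$ and all $w\in E(a,a')$.
\end{itemize}
\end{theorem}

\proof STEP I. We replace $F$ by combinatorial data. Triangulate $P$ so finely that, for each simplex $\tau$, the set
$F(\tau)$ has diameter at most $1$ and lies in $U_{z_\tau}$ for some $z_\tau\in X$. For each vertex $v$, choose a chamber
$c_v$ containing $F(v)$, put $w_v=\delta(c,c_v)$, and let $\psi_v$ be the partial chart on the convex hull of
$\{1,w_v\}$ with $\psi_v(w_v)=c_v$. Let $\psi_\tau$ be the largest common restriction of the $\psi_v$ with $v\in\tau$. Its
domain is convex, and $\psi_{\tau'}$ extends $\psi_\tau$ for every face $\tau'$ of $\tau$.

All chambers $c_v$ with $v\in\tau$ contain $z_\tau$. By Proposition~\ref{facts}(3), the element $u_\tau=w(z_\tau)$ lies in
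$\dom\psi_\tau$, and $\psi_\tau(u_\tau)=g(z_\tau)$. Put $y_\tau=u_\tau o\in\HH$. Then $\d(y_\tau,w_vo)\leq2D$ for $v\in\tau$, and hence
$\d(y_\tau,y_{\tau'})\leq4D$ for every face $\tau'$ of $\tau$. Any chart which agrees with $\psi_\tau$ at $u_\tau$ maps $y_\tau$ to a
point within distance $2D+1$ of every point of $F(\tau)$.

Let $\kappa$ be the constant of Proposition~\ref{local}. Choose $R\geq D+1$ so large that, for all $v$ and $\tau$,
$$R\geq|w_v|+2D\qquad\mbox{and}\qquad\frac{\sinh r_0}{\cosh|y_\tau|}\geq\frac{\sinh\kappa}{\cosh R}.$$
In particular $|y_\tau|\leq R$. Let $B$ be the convex hull of $\{w\in W\mid|w|\leq R+\kappa+D\}$, which is finite by
Lemma~\ref{hull}. We apply Main Lemma~\ref{main} to the simplices of $P$ in order of increasing dimension. This gives
a subdivision of $P$ into a labelled cell complex $P'$ such that the labels of all cells in $\tau$ extend $\psi_\tau$.

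STEP II. We attach a subset of a sphere to each label. Let $\Omega\subseteq\HH$ be the sphere of radius $R$ about $o$.
For a label $\varphi$, let $\Omega_\varphi$ be the set of all $y\in\Omega$ such that the closed hyperbolic ball of radius $\kappa$
about $y$ is covered by the chambers in $\dom\varphi$. If $\varphi_1$ extends $\varphi_2$, then
$\Omega_{\varphi_2}\subseteq\Omega_{\varphi_1}$. If $y\in\Omega_\varphi$, then $\dom\varphi$ contains all $w$ with $\d(wo,y)\leq\kappa$.

We identify $\HH$ with the open unit ball in $\RR^{n+1}$ by means of the Klein model, with $o=0$. Then $\Omega$ is a
Euclidean sphere centred at $0$. Put
$$\gamma(y)=(1-\|y\|^2)^{1/2}=1/\cosh|y|.$$
The point $y$ corresponds to the point $(1,y)/\gamma(y)$ of the hyperboloid. This gives the first two of the
following standard facts.
\begin{itemize}
\item[(a)] For each wall $M$ there is an affine function $\lambda_M$ on $\RR^{n+1}$ such that $\lambda_M(y)/\gamma(y)$ is the
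hyperbolic sine of the signed distance from $y$ to $M$, counted positively on the side of $o$.
\item[(b)] The hyperbolic sine of the distance from $y$ to a ray issuing from $o$ is the Euclidean distance from $y$
to this ray, divided by $\gamma(y)$.
\item[(c)] There is a constant $\beta\geq1$ such that $\d(y,y')\leq4D$ implies $\gamma(y')\leq\beta\gamma(y)$ and
$\|y-y'\|\leq\beta\gamma(y)$.
\end{itemize}
Fact (c) holds because $\log\gamma$ is $1$-Lipschitz and the hyperbolic line element is at least $\|dy\|/\gamma(y)$.

Let $j=\ind\varphi$, and let $M_1,\ldots,M_j$ be walls as in the definition of the index. By the choice of $B$, a point
of $\Omega$ lies in $\Omega_\varphi$ if and only if its signed distance from each $M_k$ is at least $\kappa$. So (a) gives
$$\Omega_\varphi=\Omega\cap\Pi_\varphi,\quad\mbox{where}\quad
\Pi_\varphi=\Bigl\{y\in\RR^{n+1}\Bigm|\lambda_{M_k}(y)\geq\frac{\sinh\kappa}{\cosh R}\mbox{ for }k=1,\ldots,j\Bigr\}.$$
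If $\varphi$ extends $\psi_\tau$, then $y_\tau$ has signed distance at least $r_0$ from each $M_k$. By the choice of $R$, we then
have $y_\tau\in\Pi_\varphi$.

STEP III. We construct a map $h:P\rightarrow\Omega$. An $i$-simplex $\omega$ of the barycentric subdivision of $P'$ is a chain
$\sigma_0\subset\cdots\subset\sigma_i$ of cells. Put $\varphi_\omega=\varphi_{\sigma_0}$, and let $\tau(\omega)$ be the smallest simplex of
$P$ containing $\sigma_i$. Then $\varphi_\omega$ extends $\psi_{\tau(\omega)}$, and (L1) yields
$$i+\ind\varphi_\omega\leq i+\dim\sigma_0\leq\dim\sigma_i\leq n.$$
If $\omega'$ is a face of $\omega$, then $\varphi_\omega$ extends $\varphi_{\omega'}$ by (L2), and $\tau(\omega')$ is a face of $\tau(\omega)$.

Define constants by $A_0=1$ and $A_i=7\beta(A_{i-1}+1)$. By induction on $i=\dim\omega$, we construct $h$ so that, with
$\tau=\tau(\omega)$,
$$h(x)\in\Omega_{\varphi_\omega}\quad\mbox{and}\quad\|h(x)-y_\tau\|\leq A_i\gamma(y_\tau)\qquad\mbox{for all }x\in\omega.$$
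Let $i=0$. The set $\Pi_{\varphi_\omega}$ is cut out of $\RR^{n+1}$ by at most $n$ half-spaces, so it contains a line through
its point $y_\tau$. As $y_\tau$ lies inside or on $\Omega$, this line meets $\Omega$ within Euclidean distance $\gamma(y_\tau)$ of
$y_\tau$. We let $h(\omega)$ be such an intersection point. Now let $i\geq1$. By the induction hypothesis and (c), the set
$h(\partial\omega)$ lies in $\Omega_{\varphi_\omega}$ and within Euclidean distance $\beta(A_{i-1}+1)\gamma(y_\tau)$ of $y_\tau$.
Lemma~\ref{sphere} provides the required extension to $\omega$.

STEP IV. We define $f$. Let $\xi_x\in\partial\HH$ be the end of the ray from $o$ through $h(x)$, so that $\xi_x(R)=h(x)$.
For each $\omega$ as above, choose a chart $a_\omega$ extending the label of some vertex of $\sigma_0$. Then $a_\omega$ extends
$\varphi_\omega$. Let $a\mapsto\widehat a$ be the rule given by Proposition~\ref{local} for $R$ and $b$, and put
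$$f(x)=\widehat a_\omega(\xi_x)\qquad\mbox{for }x\in\omega.$$
Suppose that $x$ lies in a face $\omega'$ of $\omega$. Both $a_\omega$ and $a_{\omega'}$ extend $\varphi_{\omega'}$, and
$h(x)\in\Omega_{\varphi_{\omega'}}$. So Proposition~\ref{local}(3) gives $\widehat a_\omega(\xi_x)=\widehat a_{\omega'}(\xi_x)$. Hence $f$ is
well defined and continuous, and (2) holds for the set $\cA$ of all $\widehat a_\omega$.

Let $x\in\omega$ and $\tau=\tau(\omega)$. By (b), the ray from $o$ to $\xi_x$ passes within distance $\arsinh A_n$ of $y_\tau$.
Since $|u_\tau|\leq R$, the chart $\widehat a_\omega$ agrees with $\psi_\tau$ at $u_\tau$. By Step I, assertion (1) holds with
$A=\arsinh A_n+2D+1$.

STEP V. Suppose that all panels are infinite. In Step I we then use the last assertion of the Main Lemma, taking for
$O$ the union of the sets $a'(B)$ with $a'\in\cA'$. As a result, every element of $O$ which is a value of a label in a
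simplex $\tau$ is a value of $\psi_v$ for some vertex $v$ of $\tau$.

Let $x\in\omega$, $a'\in\cA'$ and $w\in E(\widehat a_\omega,a')$. Suppose first that $|w|\leq R$. Then $a_\omega(w)\in O$, so this
chamber is a value of some $\psi_v$ with $v\in\tau(\omega)$. Hence $w$ lies on a minimal gallery from $1$ to $w_v$. The
function $|\cdot|$ increases along such a gallery, since each step reflects a point away from $o$. Therefore
$$|w|\leq|w_v|\leq\min(R-2D,\ |F(x)|+D+1).$$
Now $E(\widehat a_\omega,a')$ is convex and contains $1$, and $|\cdot|$ changes by at most $2D$ between adjacent chambers. So
this set contains no $w$ with $|w|>R$, and (3) follows. \qed

\emph{Proof of Proposition~\ref{approx}.} Choose $c$ in $\Sigma$, so that $\Sigma=b(\HH)$ for a chart $b$. Given
$f_0:P\rightarrow\partial X$, apply Theorem~\ref{theo} to $F(x)=f_0(x)(t)$. By $(\star)$, the resulting maps converge
uniformly to $f_0$ as $t\rightarrow\infty$. \qed

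\section{The topology of the boundary}\label{boundary}

We shall use two characterization theorems. The first is due to Bestvina \cite{Bes:88}. The second is a consequence
of Nag\'orko's characterization of N\"obeling spaces \cite{Nag:13}, in the form given at the end of Section~2 of
\cite{Hen-Prz:11}. We write $I^n$ for the $n$-cube.

\begin{prop}\label{char}
Let $Y$ be a separable, completely metrizable space of dimension $n$ which is $(n-1)$-connected and locally
$(n-1)$-connected.
\begin{itemize}
\item[$(1)$] Suppose that $Y$ is compact, and that any two continuous maps $I^n\rightarrow Y$ can be uniformly approximated
by maps with disjoint images. Then $Y$ is homeomorphic to $\mu^n$.
\item[$(2)$] Suppose that, for every open cover $\cU$ of $Y$ and every sequence of continuous maps
$f_i:I^n\rightarrow Y$, there are continuous maps $f'_i:I^n\rightarrow Y$ such that the family $(f'_i(I^n))_i$ is locally finite,
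and such that $f_i(x)$ and $f'_i(x)$ always lie in a common member of $\cU$. Then $Y$ is homeomorphic to $\nu^n$.
\end{itemize}
\end{prop}

We first verify the hypotheses common to both cases.

\begin{lemma}\label{dim}
If all panels are finite or countable, then $\partial X$ is separable, completely metrizable and of dimension $n$. If
they are all finite, then $\partial X$ is compact.
\end{lemma}

\proof The space $\partial X$ is complete for $\varrho$, and it is the inverse limit of the metric spheres of integral
radius about $o$. There are only countably many chambers, and each lies in an apartment containing $c$. So each of
these spheres is a countable union of compact sets that embed in an $n$-sphere. By the sum theorem and the theorem
on inverse limits (\cite{Eng:78}, Sections 1.5 and 1.13), $\partial X$ is separable and has dimension at most $n$. It
contains the $n$-sphere $\partial\HH$, so its dimension is $n$. If the panels are finite, the metric spheres are compact,
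and hence so is their inverse limit. \qed

The next proposition is closely related to the connectivity results of \cite{Dym-Osa:07}, but it does not require
local finiteness. We push fillings outwards step by step, as Bestvina and Mess \cite{Bes-Mes:91} do for paths.

\begin{prop}\label{connected}
The space $\partial X$ is $(n-1)$-connected and locally $(n-1)$-connected.
\end{prop}

\proof Let $Q$ be a closed ball with $1\leq\dim Q\leq n$, and let $f_0:\partial Q\rightarrow\partial X$ be continuous. A
\emph{filling of height $r$} is a continuous extension $F:Q\rightarrow\overline X$ of $f_0$ which maps the interior of $Q$ into
$X$ and satisfies $|F|\geq r$.

We claim that, for such an $F$, there is a filling $F'$ of height $r+1$ with $\d(F,F')\leq4A+3$ on the interior of
$Q$. Put $l=r+2A+2$. The set where $|F|\leq l+1$ is a compact subset of the interior of $Q$. Choose a smaller closed
ball $P$ in the interior which contains it, and let $f$ be obtained from $F|_P$ by Theorem~\ref{theo}. For
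$|F(x)|\leq l+1$ we have
$$\d\bigl(F(x),f(x)(l+1)\bigr)\leq2A+l+1-|F(x)|\leq4A+3.$$
Choose a continuous function $\theta:Q\rightarrow[0,1]$ which equals $1$ where $|F|\leq l$ and equals $0$ where
$|F|\geq l+1$. Let $F'(x)$ be obtained by moving $F(x)$ the fraction $\theta(x)$ of the way along the geodesic to
$f(x)(l+1)$, with $F'(x)=F(x)$ if $\theta(x)=0$. If $\theta(x)=1$, then $|F'(x)|=l+1$. If $0<\theta(x)<1$, then $|F(x)|\geq l$
and the point moves by at most $2A+1$, so $|F'(x)|\geq r+1$. This proves the claim.

By $(\star)$, iteration of this construction gives a uniformly convergent sequence of fillings. Its limit is a
continuous extension $Q\rightarrow\partial X$ of $f_0$, at $\varrho$-distance at most a constant times $e^{-r}$ from $F$.

Coning $f_0$ to $o$ along rays gives a filling of height $0$. Hence $\partial X$ is $(n-1)$-connected. Now let
$\xi\in\partial X$ and $r\geq0$, put $z=\xi(r+1)$, and suppose that $f_0$ has its image in the neighbourhood
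$\{\eta\in\partial X\mid\d(\eta(r+1),z)<1\}$ of $\xi$. On a collar of $\partial Q$ we follow the rays $f_0(x)$ from infinity back to
time $r+1$, and on the rest of $Q$ we cone geodesically to $z$. This is a filling of height $r$. By $(\star)$, its image
lies within $\varrho$-distance a constant times $e^{-r}$ of $\xi$. The same then holds for the resulting extension
$Q\rightarrow\partial X$, with a larger constant. As $r$ is arbitrary, $\partial X$ is locally $(n-1)$-connected. \qed

\emph{Proof of Theorem~\ref{mr1}.} It remains to separate two maps $f_1,f_2:I^n\rightarrow\partial X$. By
Proposition~\ref{approx}, we can approximate $f_1$ by a map into $\partial\Sigma_1\cup\cdots\cup\partial\Sigma_N$, for some
apartments $\Sigma_1,\ldots,\Sigma_N$. We now perturb $f_2$ in $N$ steps, using Proposition~\ref{approx} in step $k$ to make its
image disjoint from $\partial\Sigma_k$. Before step $k$, the image has positive distance from the compact set
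$\partial\Sigma_1\cup\cdots\cup\partial\Sigma_{k-1}$, so it remains disjoint from this set if the perturbation is small enough. The
final map is as close to $f_2$ as we wish, and its image misses that of the approximation of $f_1$. The theorem now
follows from Lemma~\ref{dim} and Propositions~\ref{connected} and~\ref{char}(1). \qed

\emph{Proof of Theorem~\ref{mr2}.} We verify the condition of Proposition~\ref{char}(2). Let $\cU$ and $(f_i)$ be given.
The function
$$\varepsilon(\xi)=\tfrac12\min\bigl(1,\ \sup_{U\in\cU}\varrho(\xi,\partial X\setminus U)\bigr)$$
is positive and $\frac12$-Lipschitz, and the closed ball of radius $\varepsilon(\xi)$ about $\xi$ lies in a member of $\cU$. Let
$C'$ be as in $(\star)$ for $C=A$, and put
$$t(\xi)=\log\bigl(C'/\varepsilon(\xi)\bigr),\qquad F_i(x)=f_i(x)\bigl(t(f_i(x))\bigr).$$
We apply Theorem~\ref{theo} to $F_1,F_2,\ldots$ in turn, and obtain maps $f'_i$ and finite sets $\cA_i$ of charts. In
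step $i$ we take $\cA'=\cA_1\cup\cdots\cup\cA_{i-1}$. By $(\star)$, we have $\varrho(f_i(x),f'_i(x))\leq\varepsilon(f_i(x))$, so these two
points lie in a common member of $\cU$.

Suppose that the images of the $f'_i$ do not form a locally finite family. Then there are indices $i_1<i_2<\cdots$ and
points $x_k\in I^n$ such that $\xi_k=f'_{i_k}(x_k)$ converges to some $\xi\in\partial X$. Put $\eta_k=f_{i_k}(x_k)$. From
$\varepsilon(\xi_k)\leq\frac32\varepsilon(\eta_k)$ we see that the numbers $|F_{i_k}(x_k)|=t(\eta_k)$ have an upper bound $T$. Let
$a_k\in\cA_{i_k}$ be the chart provided by Theorem~\ref{theo} for $x_k$. By (3) of that theorem, we have $|w|\leq T+A$ for
all $w\in E(a_k,a_l)$ with $k\neq l$.

Put $t_1=T+A+D+1$ and $z=\xi(t_1)$. For large $k$, the point $\xi_k(t_1)$ of $a_k(\HH)$ lies in $U_z$, and hence
$z\in a_k(\HH)$. By Proposition~\ref{facts}(3), $w(z)\in E(a_k,a_l)$ for all large $k$ and $l$. But
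$|w(z)|\geq t_1-D>T+A$, a contradiction. Together with Lemma~\ref{dim} and Proposition~\ref{connected}, this proves the
theorem. \qed

We conclude with the application to lattices. The deduction is the one indicated in \cite{Sch:18} for the cases known
at the time.

\emph{Proof of Corollary~\ref{actdim}.} The group is word hyperbolic, and its boundary is $\mu^n$ by Theorem~\ref{mr1}.
This space contains a copy of every $n$-dimensional compact metric space. In particular, it contains the join of
$n+1$ sets of three points, which is a $2n$-obstructor complex in the sense of \cite{Bes-Kap-Kle:02}. It is shown there
that a word hyperbolic group whose boundary contains an $m$-obstructor complex has no properly discontinuous action
on a contractible manifold of dimension less than $m+2$. \qed

\end{document}
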